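# Fair polygonal allocations of the planar Poisson process with optimal tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We tile the plane by simple polygons of area one, each containing one point of a Poisson process. The tiling is a deterministic, isometry-equivariant function of the process, which answers a question of Holroyd and Martin. The diameter $D$ of the polygon containing the origin satisfies $\mathbb P(D>t)\le C/(t\sqrt{\log t})$, improving their bound $C/t$. No invariant fair allocation has a tail of smaller order, even if extra randomness and disconnected cells are allowed. We also determine which concave transport costs can have finite mean, and obtain the same optimal tail for two-colour Poisson matching.

## 1. Introduction

Let $\Pi$ be a Poisson process of intensity one in $\mathbb R^2$, and let $\mathcal L$ be Lebesgue measure. A *fair allocation* gives each $x\in\Pi$ a cell $C_x\ni x$ of area one, so that the cells partition the plane up to a null set. It is *invariant* if its joint law with $\Pi$ is translation-invariant. Let $D$ be the diameter of the cell containing the origin, and let $X\le D$ be the distance from the origin to the point that owns this cell.

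### Previous results

Holroyd and Peres [HP05] showed that $\mathbb EX=\infty$ for every invariant fair allocation. Krikun [Kr] constructed one with connected cells, but did not determine whether they are bounded.

Holroyd and Martin [HM] constructed invariant fair allocations with bounded connected cells and $\mathbb P(D>t)\le C/t$. In one version any two cells are at positive distance. In the other the cells form a locally finite family, but are not all simply connected. Both versions use randomness beyond $\Pi$. Holroyd and Martin asked whether bounded connected cells can be obtained as a deterministic function of $\Pi$.

To my knowledge, no tail of smaller order than $1/t$ was known even without geometric constraints on the cells.

- For matchings of two independent planar Poisson processes, Holroyd, Pemantle, Peres and Schramm [HPPS] obtained the tail $C/t$ and proved that the mean distance is always infinite. Timár [T09] attained the rate $1/t$ without extra randomness; see also [T21].
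- Huesmann and Sturm [HS, Theorem 1.3] showed that a concave cost $\vartheta(X)$ can have finite mean if $\int_1^\infty\vartheta(t)t^{-2}\,dt<\infty$. This covers $t/(\log t)^\gamma$ for $\gamma>1$, and their theorem leaves $0<\gamma\le1$ undecided.
- Lachièze-Rey and Yogeshwaran [LY] obtained the same range $\gamma>1$ for processes with integrable pair correlations.

### New results

A *polygon* is a compact region bounded by a simple closed curve made of finitely many segments. A *factor* is a Borel function of $\Pi$ that is defined on an isometry-invariant set of full probability and commutes with all isometries of the plane. A *polygonal allocation* is a family $(C_x)_{x\in\Pi}$ of polygons of area one, with disjoint interiors and $x\in\operatorname{int}C_x$, that covers almost all of the plane.

The upper bound holds for every simple point process of intensity one with the following properties.

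**(H1)** Its law is isometry-invariant and ergodic under translations, and almost surely no isometry other than the identity preserves $\Pi$.

**(H2)** For some $\sigma<\infty$, we have $\operatorname{Var}\sum_{x\in\Pi}f(x)\le\sigma^2\int f^2$ for all bounded measurable $f$ of compact support.

The Poisson process satisfies both. It has no symmetries because its interpoint distances are distinct.

**Theorem 1.** *Let $\Pi$ be Poisson, or more generally satisfy (H1) and (H2). There is a polygonal allocation that is a factor of $\Pi$ and satisfies*
$$\mathbb P(D>t)\le\frac{C}{t\sqrt{\log t}}\qquad(t\ge2).$$
*In addition we may require either one of the following:*

*(a) the polygons are pairwise disjoint, so any two are at positive distance;*

*(b) the polygons cover the whole plane, and every bounded set meets only finitely many of them.*

A *transport* is a random measure $Q$ on $\mathbb R^2\times\mathbb R^2$ with marginals $\Pi$ and $\mathcal L$, whose law is invariant under simultaneous translation of both coordinates. Its *typical distance* $X$ is defined by
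$$\mathbb P(X>t)=\mathbb E\,Q\{(x,y):x\in[0,1)^2,\ |x-y|>t\}.$$
An invariant fair allocation gives the transport $\sum_x\delta_x\otimes\mathcal L|_{C_x}$, and then the two definitions of $X$ agree in law.

**Theorem 2.** *There is $c>0$ such that every transport of the Poisson process satisfies*
$$\mathbb E\min(X,t)\ge c\sqrt{\log t}\qquad(t\ge2).$$
*Consequently every invariant fair allocation has $\limsup_{t\to\infty}t\sqrt{\log t}\;\mathbb P(D>t)\ge c/2$.*

Theorem 2 is a short deduction from the Ajtai–Komlós–Tusnády theorem [AKT]. It does not give a pointwise lower bound at every $t$. It does show that our allocations are optimal, up to a constant, for all concave costs at once.

**Corollary 3.** *Let $\Pi$ be Poisson. Let $\vartheta:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $\vartheta(0)=0$, and put*
$$I(\vartheta)=\int_2^\infty\frac{\vartheta(t)}{t^2\sqrt{\log t}}\,dt.$$
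*Every transport has $\mathbb E\vartheta(X)\ge cI(\vartheta)$, and the allocations of Theorem 1 have $\mathbb E\vartheta(D)\le CI(\vartheta)$. The constants do not depend on $\vartheta$. In particular, a cost of order $t/(\log t)^\gamma$ can have finite mean if and only if $\gamma>1/2$.*

**Corollary 4.** *Two independent planar Poisson processes of intensity one have a perfect matching that is a factor of the pair and whose typical distance satisfies $\mathbb P(X>t)\le C/(t\sqrt{\log t})$ for $t\ge2$. Every invariant perfect matching satisfies $\mathbb E\min(X,t)\ge c\sqrt{\log t}$ for $t\ge 2$.*

Theorem 1 follows at once from the next two propositions, with $\psi(t)=C/(t\sqrt{\log 2t})$.

**Proposition 5.** *Under (H1) and (H2), there is a factor transport with $\mathbb P(X>t)\le C/(t\sqrt{\log t})$ for $t\ge2$.*

**Proposition 6.** *Assume (H1). Let $\psi:[1,\infty)\to(0,\infty)$ satisfy $\psi(t)\ge t^{-2}$, with $t^\alpha\psi(t)$ nonincreasing for some $\alpha>0$. Suppose that some factor transport has $\mathbb P(X>t)\le\psi(t)$ for $t\ge1$. Then there are polygonal factor allocations of types (a) and (b) with $\mathbb P(D>t)\le4\psi(ct)$ for some $c>0$ and all large $t$.*

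### Method and credits

The logarithmic gain comes from treating $h$ dyadic scales together. The flow that levels their fluctuations has size $\sqrt h$, not $h$. We split this flow into $h$ equal parts and carry each part by jumps of a different dyadic length. The fraction of mass making a jump of length $r$ is then of order $1/(r\sqrt h)$, and $h$ can be taken of order $\log r$.

Several ingredients are borrowed.

- Levelling mass over nested squares goes back to [AKT], and random nested grids are used in [HPPS, HS, HM].
- Estimating transport through Poisson's equation follows [CLPS, AST].
- Averaging over grids to obtain a fractional factor is an idea of Markó and Timár [MT].
- Lemma 9 is a variant of [HM, Lemma 2]. Filling regions whose area equals their number of points is also taken from [HM].

### Conventions

$B(x,r)$ is the closed disc, and segments have positive length. The constants $c,C$ may change from line to line and may depend on $\sigma$ and $\psi$.

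Let $\mu$ be a random measure on $\mathbb R^2\times\mathbb R^2$ whose law is invariant under simultaneous translations. The *mass transport principle* (see [HPPS]) states that
$$\mathbb E\mu([0,1)^2\times\mathbb R^2)=\mathbb E\mu(\mathbb R^2\times[0,1)^2).$$
We call this number the *intensity* $\|\mu\|$. We say that $\mu$ has *range at most $r$* if it is carried by $\{|x-y|\le r\}$.

## 2. The transport

### One block

Let $m\ge100$ be an integer, and put
$$\ell=2^m,\qquad h=\lfloor m/10\rfloor,\qquad n=2^h,\qquad\Lambda=n\ell.$$
Thus $\ell^{1.09}\le\Lambda\le\ell^{1.1}$. Divide a square $S$ of side $\Lambda$ into $n^2$ squares $S_i$ of side $\ell$. Let $N_i=\Pi(S_i)$, and let $\bar N$ be the average of the $N_i$. Put $\rho=N_i/\ell^2$ on $S_i$, and $\bar\rho=\bar N/\ell^2$.

**Lemma 7.** *There is a coupling $\kappa$ of $\rho\,\mathcal L|_S$ and $\bar\rho\,\mathcal L|_S$, determined by $S$ and the counts in an isometry-equivariant way, such that*
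$$\Lambda^{-2}\,\mathbb E\,\kappa\{|x-y|>t\}\le\frac{C}{\max(t,\ell^{0.9})\sqrt{\log\ell}}\qquad(t\ge0).\tag{1}$$

*Proof.* Regard the squares $S_i$ as the vertices of the $n\times n$ grid graph, with positive semidefinite Laplacian $\Delta$. Solve $(\Delta u)_i=N_i-\bar N$, and put $\theta_{ij}=u_i-u_j$ for adjacent $i,j$. The flow $\theta$ is uniquely determined, and its net outflow from $i$ is $N_i-\bar N$.

The nonzero eigenvalues of $\Delta$ are
$$4\sin^2\frac{\pi a}{2n}+4\sin^2\frac{\pi b}{2n}\ge\frac{4(a^2+b^2)}{n^2},\qquad0\le a,b<n,\quad(a,b)\ne(0,0).$$
A corresponding unit eigenvector $f$ is orthogonal to the constants, so (H2) gives $\mathbb E(\sum_if_iN_i)^2\le\sigma^2\ell^2$. Expanding in eigenvectors and summing over unoriented edges $e$, we get
$$\mathbb E\sum_e\theta_e^2\le\sigma^2\ell^2\sum_{(a,b)\ne(0,0)}\frac{n^2}{4(a^2+b^2)}\le C\ell^2n^2h.\tag{2}$$

Call $S$ *good* if $N_i\ge\ell^2/2$ for all $i$ and $|\theta_e|\le\ell^2/(8n)$ for all $e$. Otherwise call it *bad*. By Chebyshev's inequality, (2) and $n\le\ell^{0.1}$,
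$$\mathbb P(S\text{ bad})\le Cn^2\ell^{-2}+Cn^4h\ell^{-2}\le C\ell^{-3/2}.$$

If $S$ is bad, use the normalized product coupling, or zero if there is no mass. Since $\bar\rho\le2+(\bar\rho-1)^2$, this case contributes to the left side of (1) at most
$$\mathbb E[\bar\rho;\,S\text{ bad}]\le2\,\mathbb P(S\text{ bad})+\sigma^2\Lambda^{-2}\le C\ell^{-3/2}.$$
It contributes nothing when $t\ge\sqrt2\,\ell^{1.1}$. So its contribution satisfies (1).

Now let $S$ be good. Consider adjacent squares $S_i$ and $S_j=S_i+\ell\mathbf e$ with $\theta_{ij}>0$, where $\mathbf e$ is a unit vector. For each of the $h$ lengths
$$r\in\{\ell/2,\ \ell/4,\ \dots,\ \ell/n\}$$
and each integer $0\le q<\ell/r$, spread mass $\theta_{ij}/h$ uniformly over $S_i+qr\mathbf e$ and translate it by $r\mathbf e$. Let $J$ be the measure on $S\times S$ that records all these moves, for all edges. Let $\beta_1,\beta_2$ be the densities of its marginals.

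For fixed $r$ the sum over $q$ telescopes. Its net effect is to remove mass $\theta_{ij}/h$ uniformly from $S_i$ and add it uniformly to $S_j$. Hence $\beta_1-\beta_2=\rho-\bar\rho$.

An edge $e$ contributes at most $n|\theta_e|/\ell^2\le1/8$ to $\beta_1$, and only on its own two squares. Thus $\beta_1\le1/2\le\rho$. Let $\kappa$ be $J$ plus the measure $(\rho-\beta_1)\mathcal L|_S$ placed on the diagonal. It is nonnegative and has the required marginals.

By Cauchy–Schwarz and (2), $\mathbb E\sum_e|\theta_e|\le C\ell n^2\sqrt h$. The expected mass making a jump of length $r$, divided by $\Lambda^2$, is therefore at most
$$\frac1{n^2\ell^2}\cdot\frac{\ell}{rh}\cdot C\ell n^2\sqrt h=\frac C{r\sqrt h}.$$
Sum over the lengths $r>t$, using $r\ge\ell/n\ge\ell^{0.9}$ and $h\ge c\log\ell$. This gives (1). ∎

### Proof of Proposition 5

Put $m_0=100$, $m_{j+1}=m_j+\lfloor m_j/10\rfloor$ and $\ell_j=2^{m_j}$. Choose square grids $\mathcal G_j$ of mesh $\ell_j$, independently of $\Pi$, as follows. The grid $\mathcal G_0$ is uniformly rotated and shifted, and $\mathcal G_{j+1}$ is uniform among the grids of mesh $\ell_{j+1}$ that $\mathcal G_j$ refines. The law of $\mathcal G=(\mathcal G_j)$ is isometry-invariant.

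Let $\rho_j$ equal $\Pi(S)/\ell_j^2$ on each square $S$ of $\mathcal G_j$. By (H2), $\mathbb E|\rho_j(y)-1|\le\sigma/\ell_j$.

Given $(\Pi,\mathcal G)$, start a Markov chain from each $x\in\Pi$. Let $Y_0$ be uniform in the $\mathcal G_0$-square containing $x$. Pass from $Y_j$ to $Y_{j+1}$ using the transition kernel of the coupling of Lemma 7 in each square of $\mathcal G_{j+1}$. By induction, the laws of $Y_j$, summed over $x$, give $\rho_j\mathcal L$. Also, $Y_j$ lies in the $\mathcal G_j$-square containing $x$.

Sum the law of $(x,Y_0,Y_1,\dots)$ over $x\in\Pi\cap[0,1)^2$ and take expectations. This gives a probability measure $\mathbf P$. Put $X_j=|Y_{j+1}-Y_j|$. By mass transport and Lemma 7,
$$\mathbf P(X_j>t)\le\frac C{\max(t,\ell_j^{0.9})\sqrt{\log\ell_j}}\qquad(t\ge0).\tag{3}$$
At $t=0$ this is summable in $j$. So almost surely every chain is eventually constant, with limit $Y_\infty$.

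Let $Q^{\mathcal G}=\sum_x\delta_x\otimes\operatorname{Law}_x(Y_\infty)$, and let $\nu$ be its second marginal. For every bounded Borel set $A$, mass transport gives
$$\mathbb E\Big|\nu(A)-\int_A\rho_j\Big|\le2\mathcal L(A)\,\mathbf P(Y_\infty\ne Y_j)\longrightarrow0.$$
Hence $\nu=\mathcal L$ almost surely, and $Q^{\mathcal G}$ is a transport.

For $t\ge4\ell_0$, choose $k$ with $4\ell_k\le t<4\ell_{k+1}$. Then
$$|Y_k-x|\le t/2,\qquad\log t\le2\log\ell_k,\qquad\ell_{k+3}^{0.9}\ge\ell_{k+1}>t/4.$$
Therefore (3) gives
$$\mathbf P(|Y_\infty-x|>t)\le\sum_{j=k}^{k+2}\mathbf P(X_j>t/6)+\sum_{j\ge k+3}\mathbf P(X_j>0)\le\frac C{t\sqrt{\log t}}.$$
Increasing $C$ covers $2\le t<4\ell_0$.

Finally, let $Q$ be the average of $Q^{\mathcal G}$ over $\mathcal G$, with $\Pi$ fixed. It has the same marginals and the same law of typical distance. The map $(\Pi,\mathcal G)\mapsto Q^{\mathcal G}$ is equivariant and the law of $\mathcal G$ is invariant, so $Q$ is a factor of $\Pi$. ∎

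## 3. Three lemmas on polygons

We use the following standard fact of piecewise linear (PL) topology. It follows from the PL Schoenflies theorem [Mo, Chapter 3] and the disc theorem [RS, Chapter 3], the latter applied to one polygon at a time.

**Fact 8.** *Let $P,P'$ be polygons. Let $K_1,\dots,K_m$ be disjoint polygons in $\operatorname{int}P$, and $K_1',\dots,K_m'$ disjoint polygons in $\operatorname{int}P'$. Every PL homeomorphism $\partial P\to\partial P'$ extends to a PL homeomorphism $P\to P'$ taking each $K_i$ onto $K_i'$.*

In particular, a polygon can be approximated by polygons contained in its interior, and by polygons containing it in their interiors. We also use that two polygons meeting exactly in a common boundary arc have a polygon as their union.

A *crosscut* of $P$ is a simple polygonal arc in $P$ that meets $\partial P$ exactly in its two endpoints. It splits $P$ into two polygons. A *family of obstacles* is a family of pairwise disjoint sets, each a polygon or a single point.

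**Lemma 9 (cutting).** *Let $\mathcal K$ be a finite family of obstacles in the interior of a polygon $P$, and let $\mathcal K'\subset\mathcal K$. Put $\nu(A)=\mathcal L(A\setminus\bigcup\mathcal K)$, and let $0<a<\nu(P)$. There is a polygon $G\subset P$ with $\nu(G)=a$ that contains the members of $\mathcal K'$ in its interior and is disjoint from the other obstacles. We may require either of the following:*

*(i) $G$ is cut off by a crosscut, and $G\cap\partial P$ is a prescribed segment $I\subset\partial P$;*

*(ii) $G\subset\operatorname{int}P$.*

*Proof.* (i) Replace each point obstacle by a tiny square around it, and subtract from $a$ the areas of the new squares in $\mathcal K'$. The hypotheses persist, so we may assume that all obstacles are polygons.

By Fact 8, take a PL homeomorphism $f:P\to S=[-1,1]^2$ that maps $I$ onto the lower half of $\partial S$. We arrange that it maps the obstacles to small axis-parallel squares. These are centred on $[-\frac12,\frac12]\times\{-\frac12\}$ for members of $\mathcal K'$, and on $[-\frac12,\frac12]\times\{\frac12\}$ for the others.

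For small $\eta>0$, modify the square $[-1+\eta,1-\eta]^2$ as follows.

- Around each obstacle square, remove the open concentric square whose side is larger by $\eta$.
- Remove an open vertical corridor of width $\eta$ from each lower obstacle to the bottom, and from each upper obstacle to the top.
- Attach the triangle with vertices $(1,0)$ and $(1-\eta,\pm\eta)$, and its mirror image in the vertical axis.

The result is a polygon $H_\eta$ that avoids the obstacle squares and meets $\partial S$ only at $(\pm1,0)$. Every simple polygonal arc in $H_\eta$ joining these two points is a crosscut of $S$. Because of the corridors, it has exactly the images of $\mathcal K'$ on its lower side.

The map $f^{-1}$ is Lipschitz, so $\nu(P\setminus f^{-1}H_\eta)\to0$ as $\eta\to0$. Fix $\eta$ so that this quantity is less than $\min(a,\nu(P)-a)$.

By Fact 8, identify $H_\eta$ with $\{|x|+|y|\le1\}$, fixing $(\pm1,0)$. The paths $(-1,0)\to(0,s)\to(1,0)$, for $-1\le s\le1$, then give crosscuts of $P$. The $\nu$-measure of the side containing $I$ is continuous in $s$. It is less than $a$ at one extreme and greater than $a$ at the other, so it takes the value $a$.

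(ii) Choose a polygon $P_1\subset\operatorname{int}P$ with all obstacles in its interior and $\nu(P_1)>a$. Apply (i) to $P_1$. ∎

**Lemma 10 (filling).** *Let $H_1,\dots,H_m$ be disjoint polygons in the interior of a polygon $P$, where $m\ge0$. Suppose that $U=P\setminus\bigcup_i\operatorname{int}H_i$ has integer area $n\ge2$ and has $n$ marked points in its interior. Then $U$ can be tiled by $n$ polygons of area one, each with one marked point in its interior.*

*Proof.* Enclose the marked points in small disjoint squares in $\operatorname{int}U$. By Fact 8, map $P$ to a square so that the $H_i$ become squares centred on the horizontal midline and the marked points lie above that line. Cutting along the midline splits $U$ into two polygons $A$ and $B$ that share a boundary segment. All marked points lie in $\operatorname{int}A$.

Lemma 9(i) lets us cut a piece from one of these polygons, based on a shared segment, and attach it to the other. The piece meets the other polygon exactly in that segment. So both remain polygons, and they share the new crosscut.

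If $\mathcal L(B)\ge1$, first transfer area $\mathcal L(B)-\frac12$ from $B$ to $A$. We may thus assume $\mathcal L(B)<1$. Next transfer from $A$ to $B$ a piece of area $1-\mathcal L(B)$ containing exactly one marked point. This is possible because $n\ge2$.

Now $B$ is one of the required tiles, and $A$ is a polygon of area $n-1$ with $n-1$ marked points. Applying Lemma 9(i) a further $n-2$ times finishes the proof. ∎

**Lemma 11 (avoiding).** *Let $\mathcal K$ be a locally finite family of obstacles in the plane, each of diameter less than $\delta$. Let $\Gamma$ be a locally finite union of segments. There is a PL homeomorphism $f$ of the plane that moves each point by at most $\delta$, such that $f(\Gamma)$ meets no obstacle.*

*Proof.* For each $K\in\mathcal K$, choose polygons $K'$ and $K^+$ with $K\subset K'\subset\operatorname{int}K^+$ and $\operatorname{diam}K^+\le\delta$. Take $K^+$ within distance $d_K/3$ of $K$, where $d_K>0$ is the distance from $K$ to the other obstacles. The $K^+$ are then disjoint and locally finite.

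Choose a triangle in $\operatorname{int}K^+\setminus\Gamma$. By Fact 8, some PL homeomorphism of $K^+$ fixes $\partial K^+$ pointwise and maps this triangle onto $K'$. Use these maps on the sets $K^+$, and the identity elsewhere. ∎

## 4. Equivariant choices and coarse tiles

Assume (H1). The use of labels below follows [HP03], and the greedy construction of a net is the usual Borel colouring argument [KST].

**Frames and labels.** A non-collinear triple $(x,y,z)$ in $\Pi$ determines an isometry $g$ that sends $x$ to $0$, $y$ to the positive horizontal axis, and $z$ to the upper half-plane. Fix a Borel injection $\iota$ from the space of configurations into $\mathbb R$. Since $\Pi$ has no symmetries, distinct isometries $g$ give distinct numbers $\iota(g\Pi)$.

For $x\in\Pi$, consider the finitely many non-collinear triples $(x,y,z)$ that minimize $|y-x|+|z-x|$. Among their isometries, let the *frame* $g_x$ be the one minimizing $\iota(g\Pi)$. Call this minimum the *label* of $x$. Frames are equivariant, and labels are invariant and distinct.

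**Local choices.** We shall repeatedly select finitely many points, segments, polygons or PL maps. Each selection is attached to a compact set, such as an obstacle, a tile or a pair of tiles. It is subject to conditions on incidences, distances and areas, which involve finitely many given polygons, segments, points and real numbers.

To make such a selection, take the point of $\Pi$ nearest to the compact set, breaking ties by label. Write the data in its frame, in lexicographic order. Once the numbers of vertices and the combinatorial types are fixed, the conditions are first-order statements over the ordered field $\mathbb R$, and hence are semialgebraic.

Use the first type of output, in a fixed enumeration, for which a solution exists. Select a solution by a fixed semialgebraic choice function. Such a function exists for every semialgebraic family of nonempty sets [vdD, Chapter 6, §1].

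This rule is Borel and equivariant. All choices in the constructions below, including those in Lemma 11, are made by it. The resulting objects are therefore factors.

**Lemma 12.** *For each $L>0$ there exist, as factors, a set $\mathcal N\subset\mathbb R^2$, a symmetric relation $\sim$ between distinct points of $\mathcal N$, and a tiling of the plane by polygons $(V_v)_{v\in\mathcal N}$, such that:*

*(i) distinct points of $\mathcal N$ are at distance at least $L$, and $B(v,L/4)\subset V_v\subset B(v,2L)$;*

*(ii) if $v\sim w$, then $|v-w|\le2L$, and $\partial V_v\cap\partial V_w$ contains a segment that meets no other tile;*

*(iii) if $v\ne w$ and $\operatorname{dist}(V_v,V_w)<L/6$, then $v\sim w$.*

*Proof.* Enumerate the pairs $(q,J)$, where $q\in\mathbb Q^2$ and $J$ is a rational interval. At step $(q,J)$, consider each $x\in\Pi$ whose label lies in $J$, and such that no other point of $\Pi$ within distance $L+2|q|$ of $x$ has its label in $J$. Call the resulting points $g_x^{-1}(q)$ *candidates*. They are more than $L$ apart. Add to $\mathcal N$ every candidate at distance at least $L$ from all points added earlier.

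Every point of the dense set $\{g_x^{-1}(q):x\in\Pi,\ q\in\mathbb Q^2\}$ is a candidate at some step. So $\mathcal N$ is $L$-separated, and every point of the plane is within distance $L$ of it.

Take the Delaunay tessellation of $\mathcal N$, and triangulate any non-triangular face by a local choice of diagonals. Let $\sim$ be adjacency in this triangulation. Every triangle has circumradius at most $L$ and sides in $[L,2L]$, so its altitudes are at least $L/2$.

Let $\varphi_v$ be affine on each triangle, equal to $1$ at $v$ and to $0$ at all other vertices. It is $(2/L)$-Lipschitz. Define
$$V_v=\{y:\varphi_v(y)=\max_w\varphi_w(y)\}.$$
This is the star of $v$ in the barycentric subdivision. Hence it is a polygon contained in $B(v,2L)$, and (ii) holds. It contains $B(v,L/4)$, since $\varphi_v\ge1/2$ there.

For (iii), take $y\in V_v$ and $y'\in V_w$ with $|y-y'|<L/6$. Then $\varphi_v(y)\ge1/3$, so $\varphi_v(y')>0$. Also $\varphi_w(y')>0$. Thus $v$ and $w$ are both vertices of a triangle containing $y'$. ∎

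## 5. Proof of Proposition 6

We create cells in stages. Stage $k$ uses up a part of the transport whose range is much smaller than the current tiles. It disturbs the remaining transport only by distances comparable to the size of these tiles.

### 5.1 Splitting the transport

Let $Q$ be the given factor transport. Fix $M\ge10^6$ with $M^\alpha\ge2$, and $L_0\ge1$ with $\psi(L_0)\le1/2$. Put $L_k=M^kL_0$ and
$$p_k=\psi(L_{k-2})\quad(k\ge2),\qquad p_1=1-\sum_{k\ge2}p_k.$$
For $k\ge2$ we have $p_{k+1}\le p_k/2$, so $p_1\ge0$.

Let $Q^\circ$ be the restriction of $Q$ to $\{|x-y|\le L_0\}$. Then $\|Q^\circ\|\ge1/2$. Define
$$Q_1=p_1Q^\circ,\qquad Q_k=p_kQ^\circ+Q|_{\{L_{k-2}<|x-y|\le L_{k-1}\}}\quad(k\ge2).$$
Then $Q=\sum_kQ_k$, the range of $Q_k$ is at most $L_{k-1}$, and
$$\sum_{j\ge k}\|Q_j\|\le3p_k\qquad(k\ge2).\tag{4}$$
The terms $p_kQ^\circ$ hold back some short-range transport for every stage. This reserve will give local finiteness in case (b).

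Call $\mu'$ a *$d$-displacement* of $\mu$ if it is obtained from $\mu$ by an equivariant Markov kernel on $\mathbb R^2\times\mathbb R^2$ that moves each coordinate by at most $d$. By mass transport, $\|\mu'\|=\|\mu\|$.

### 5.2 The induction

In this section, a *cell* is a polygon of area one that contains exactly one point of $\Pi$, in its interior. After stage $k$ we shall have the following factors.

**(I1)** A locally finite family of pairwise disjoint polygons, called *islands*, each of diameter at most $10L_k$. Each island is tiled by finitely many cells, and these are all the cells created so far.

Points of $\Pi$ and area outside the islands are called *free*.

**(I2)** Measures $R_k$ and $Q_{k,j}$, for $j>k$, whose sum has as its marginals the free points and the free area. Each $Q_{k,j}$ is an $11L_k$-displacement of $Q_j$. The measure $R_k$ has range at most $12L_k$ and intensity at most $3L_k^{-2}$.

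At stage $0$ there are no islands, $R_0=0$ and $Q_{0,j}=Q_j$. For stage $k\ge1$, write
$$L=L_k,\qquad\delta=11L_{k-1}=11L/M.$$

**Step 1: tiles that avoid the islands.** Take $\mathcal N$ and $(V_v)$ from Lemma 12. Apply Lemma 11 to the union of the tile boundaries, with the islands and the free points as obstacles. Put $W_v=f(V_v)$. These polygons tile the plane, and
$$B(v,L/4-\delta)\subset W_v\subset B(v,2L+\delta).\tag{5}$$
Each island and each free point lies in the interior of one tile. Let $N_v$ be the number of free points in $W_v$, and let $A_v$ be its free area. Since $\partial W_v$ avoids the islands, $A_v>0$.

**Step 2: rounding.** The measure $\mu=Q_{k-1,k}+R_{k-1}$ has range at most $23L_{k-1}$. Put
$$a(v,w)=\mu(W_v\times W_w),\qquad s_v=\sum_wa(v,w).$$
If $a(v,w)>0$, then $\operatorname{dist}(V_v,V_w)\le23L_{k-1}+2\delta<L/6$. Hence $v=w$ or $v\sim w$. By (I2), we have $s_v\le N_v$ and $\sum_ua(u,v)\le A_v$.

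If $s_v>2$, let $n_v$ be the largest integer strictly less than $s_v$, and put $b(v,w)=a(v,w)\,n_v/s_v$. Otherwise put $n_v=0$ and $b(v,w)=0$. Thus $n_v=0$ or $2\le n_v<N_v$. Moreover,
$$\sum_wb(v,w)=n_v,\qquad\sum_w\big(a(v,w)-b(v,w)\big)\le2,\qquad r_v:=A_v-\sum_ub(u,v)>0.\tag{6}$$
The last inequality holds because $A_v>0$, and because $b(u,v)<a(u,v)$ whenever $a(u,v)>0$.

**Step 3: cores (case (b) only).** The *content* of a set is its free area plus its number of free points. A *core* for $v$ is a polygon $K\subset\operatorname{int}W_v$ such that:

- $K$ contains a disc of radius $\delta$;
- $\partial K$ meets no island and no free point;
- the content of $K$ is less than $b(v,v)$.

If $v$ has a core, choose one, together with the centre $z_v$ of such a disc. In that case $b(v,v)>0$, so $n_v\ge2$. Each island either lies in the interior of the core or is disjoint from it.

The *obstacles of $v$* are its chosen core, if any, together with the islands and free points in $W_v$ outside the core. In case (a) no cores are chosen.

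**Step 4: exchanging area.** For each pair $u\sim v$, choose disjoint segments $I_{uv}$ and $I_{vu}$ in $\partial W_u\cap\partial W_v$ that meet no other tile.

Fix $v$. For each $u\sim v$ with $b(u,v)>0$ in turn, use Lemma 9(i) to cut a polygon $G_{uv}$ from what remains of $W_v$. We take it based on $I_{uv}$, of area $b(u,v)$, and disjoint from the obstacles of $v$. There is enough room: by (6) and the bound on the content of a core, the area of $W_v$ outside its obstacles is at least
$$A_v-b(v,v)>\sum_{u\ne v}b(u,v).$$
The pieces cut from $W_v$ are pairwise disjoint, and $G_{uv}\cap\partial W_v=I_{uv}$.

Let $W_v'$ be the polygon left over from $W_v$, together with the pieces $G_{vw}$ cut from its neighbours. These pieces are pairwise disjoint, and each meets the leftover polygon exactly in $I_{vw}$. So $W_v'$ is a polygon.

The polygons $W_v'$ tile the plane. Each contains the obstacles of $v$ in its interior and meets no other obstacles. Its free area is
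$$A_v-\sum_{u\ne v}b(u,v)+\sum_{w\ne v}b(v,w)=n_v+r_v.$$
By (5) and Lemma 12(ii),
$$W_v\cup W_v'\subset B(v,5L).\tag{7}$$

**Step 5: new cells.** If $n_v=0$, create no cells in $W_v'$. Otherwise choose $n_v$ of its free points, including all those in the core if there is one. This is possible because a core has content less than $b(v,v)\le n_v$.

*Case (a).* Apply Lemma 9(ii) $n_v$ times. Each time, enclose one chosen point in a polygon of area one in $\operatorname{int}W_v'$ that avoids all islands, all cells already created and all other free points. The available area always exceeds one, since $r_v>0$. Each new cell becomes an island.

*Case (b).* Let $a_0<n_v$ be the free area of the core, with $a_0=0$ if there is none. Apply Lemma 9(ii) to $W_v'$ and the obstacles of $v$, with $a=n_v-a_0$. Take $\mathcal K'$ to consist of all these obstacles except the unchosen free points.

This gives a polygon $P_v\subset\operatorname{int}W_v'$ with free area $n_v$ and exactly $n_v$ free points. Its interior contains these points, the core, and all old islands in $W_v'$. By Lemma 10, tile the part of $P_v$ outside the interiors of the old islands by $n_v$ new cells. The polygon $P_v$ becomes an island, replacing the islands inside it.

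In both cases, (I1) follows from (7).

**Step 6: updating the transport.** The tile $W_v'$ now has $N_v-n_v$ free points and free area $r_v$. Let $\pi_v$ and $\lambda_v$ be the uniform probability measures on these points and on this area. If no free point remains, then $N_v=0$ and all coefficients of $\pi_v$ below vanish. Define
$$Q_{k,j}=\sum_{v,w}Q_{k-1,j}(W_v\times W_w)\;\pi_v\otimes\lambda_w\qquad(j>k),$$
$$R_k=\sum_{v,w}\big(a(v,w)-b(v,w)\big)\;\pi_v\otimes\lambda_w.$$

In the sum of all these measures, the coefficients with first index $v$ add up to $N_v-n_v$. Those with second index $w$ add up to $A_w-\sum_ub(u,w)=r_w$. So the marginals are correct.

By (7), $Q_{k,j}$ is a $10L$-displacement of $Q_{k-1,j}$. Since $10L+\delta\le11L$, it is an $11L$-displacement of $Q_j$.

Only pairs with $|v-w|\le2L$ contribute to $R_k$, so its range is at most $12L$. The $L$-separated set $\mathcal N$ has intensity at most $4/(\pi L^2)$. By (6) and mass transport, $\|R_k\|\le8/(\pi L^2)\le3L^{-2}$. This proves (I2) and completes the induction.

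### 5.3 The tail

A cell is never changed after it is created. Let $\varepsilon_k$ be the probability that the origin lies outside the islands after stage $k$. By (I2) and mass transport, $\varepsilon_k$ is also the intensity of the free points. Using (4) and $3L_k^{-2}\le L_{k-1}^{-2}\le p_{k+1}$, we get
$$\varepsilon_k=\|R_k\|+\sum_{j>k}\|Q_j\|\le4p_{k+1}=4\psi(L_{k-1})\qquad(k\ge1).\tag{8}$$
This tends to zero. So almost surely every point of $\Pi$ receives a cell, and the cells cover almost all of the plane.

By (I1), $\mathbb P(D>10L_k)\le\varepsilon_k$. For large $t$, choose $k$ with $10L_k\le t<10L_{k+1}$. Then (8) gives
$$\mathbb P(D>t)\le4\psi\big(t/(10M^2)\big).$$
In case (a) the cells are pairwise disjoint, and the proof is complete.

### 5.4 Local finiteness in case (b)

We first show that, for all large $k$, the point $v\in\mathcal N$ with $0\in V_v$ has a core at stage $k$ with probability at least $1/4$. Note that $|v|\le2L$, and that $B(v,L/5)\subset\operatorname{int}W_v$ by (5).

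Fix a finite set $Z$ such that every disc of radius $1/8$ centred in $B(0,2)$ contains $B(z,1/10)$ for some $z\in Z$. Recall that $\|Q^\circ\|\ge1/2$. By the mean ergodic theorem and stationarity, with probability tending to one as $k\to\infty$,
$$Q^\circ\big(B(Lz,L/10)\times\mathbb R^2\big)\ge L^2/100\qquad\text{for all }z\in Z.$$
On this event $Q^\circ(B(v,L/8)\times\mathbb R^2)\ge L^2/100$. After a $\delta$-displacement, both coordinates of this mass lie in $B(v,L/8+L_0+\delta)\subset W_v$. Since $Q_k\ge p_kQ^\circ$, it follows that $a(v,v)\ge p_kL^2/100$. Also $p_kL^2\ge M^4$, so (6) gives
$$b(v,v)\ge p_kL^2/200.\tag{9}$$

At the start of stage $k\ge2$, the expected content of $B(0,3L)$ is $18\pi L^2\varepsilon_{k-1}$. By (8), this is less than $250\,p_kL^2$. So with probability at least $1/2$,
$$\text{the content of }B(0,3L)\text{ is less than }500\,p_kL^2.\tag{10}$$
For large $k$, (9) and (10) hold together with probability at least $1/4$. Suppose that they do.

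Since $M\ge10^6$, the disc $B(v,L/8)$ contains $10^5$ disjoint squares of side $4\delta$. Apply Lemma 11 to their boundaries, with the islands and free points as obstacles. The images of the squares are disjoint polygons in $B(v,L/5)\subset B(0,3L)$. Each contains a disc of radius $\delta$, and its boundary avoids the islands and free points. By (10), one of them has content less than $p_kL^2/200$. By (9), it is a core. This proves the claim.

Each $V_v$ has area at most $4\pi L^2$. So for large $k$, the centres $z_v$ of the chosen discs have intensity at least $1/(16\pi L^2)$. The discs $B(z_v,\delta/2)$ are disjoint, so they cover the origin with probability at least
$$\frac{\delta^2}{64L^2}\ge M^{-2}.$$
When they do, $B(0,\delta/2)$ lies in a core, and hence in an island of stage $k$.

Let $E_R$ be the event that $B(0,R)$ lies in an island of some stage. Since $\delta\to\infty$ with $k$, we have $\mathbb P(E_R)\ge M^{-2}$ for every $R$. These events decrease in $R$, so their intersection has positive probability. The intersection is translation-invariant and determined by $\Pi$. By ergodicity it has probability one.

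Thus almost surely every bounded set lies in the interior of an island. That island is tiled by finitely many cells, and no other cell meets its interior. This proves (b), and completes the proofs of Proposition 6 and Theorem 1. ∎

## 6. The lower bound and the corollaries

### Proof of Theorem 2

We use the lower bound of [AKT]: for two independent samples of $n\ge2$ independent uniform points in the unit square, the minimal total length of a perfect matching between them has expectation at least $c\sqrt{n\log n}$. By Kantorovich duality and the triangle inequality, a single sample $U_1,\dots,U_n$ therefore satisfies
$$\mathbb E\sup_{\operatorname{Lip}f\le1}\Big(\sum_if(U_i)-n\int_{[0,1]^2}f\Big)\ge c\sqrt{n\log n}.$$

Let $t\ge3$, $S=[0,t]^2$ and $N=\Pi(S)$. Let $\mathcal F$ consist of the functions that are $1$-Lipschitz on $S$, vanish at its centre, and are zero outside $S$. They satisfy $|f|\le t$.

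Condition on $N$ and rescale. Since $\mathbb P(N\ge t^2/2)\ge1/2$ and $\mathbb E|N-t^2|\le t$, we obtain
$$\mathbb E\sup_{f\in\mathcal F}\Big(\sum_{x\in\Pi}f(x)-\int f\Big)\ge ct^2\sqrt{\log t}-t^2.\tag{11}$$

For any transport $Q$, the expression in parentheses equals $\int(f(x)-f(y))\,dQ$. Put $m(t)=\mathbb E\min(X,t)$. If $x,y\in S$, then $|f(x)-f(y)|\le2\min(|x-y|,t)$. Such pairs contribute at most $2t^2m(t)$ to the left side of (11).

By invariance, the mean measure of $Q$ in the coordinates $(x,z)=(x,y-x)$ is $\mathcal L\otimes\nu$. Here $\nu$ is a probability measure under which $|z|$ has the law of $X$. We have
$$\mathcal L\big(S\setminus(S\pm z)\big)\le2t\min(|z|,t).$$
So the expected mass of pairs with exactly one coordinate in $S$ is at most $4t\,m(t)$. These pairs contribute at most $4t^2m(t)$.

Hence $6m(t)\ge c\sqrt{\log t}-1$. This proves the first claim for $t\ge t_0$, where $t_0$ is an absolute constant. For $t\le t_0$, concavity gives $m(t)\ge(t/t_0)\,m(t_0)$. Thus
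$$\mathbb E\min(X,t)\ge c\,g(t)\quad\text{for all }t>0,\qquad\text{where }g(t)=\min\big(t,\sqrt{\log(2+t)}\big).\tag{12}$$
The second claim follows from $m(t)\le\int_0^t\mathbb P(D>s)\,ds$ and $\int_2^t\frac{ds}{s\sqrt{\log s}}\sim2\sqrt{\log t}$. ∎

### Proof of Corollary 3

Let $Y$ have density proportional to $t^{-2}(\log t)^{-1/2}$ on $[2,\infty)$. Then $\mathbb E\vartheta(Y)$ is a fixed multiple of $I(\vartheta)$, and $\mathbb E\min(Y,t)$ is comparable to $g(t)$ for all $t>0$. By (12) and Theorem 1,
$$\mathbb E\min(X,t)\ge c\,\mathbb E\min(Y,t),\qquad\mathbb E\min(D,t)\le C\,\mathbb E\min(Y,t).$$
By monotone convergence these also hold for $t=\infty$.

Every $\vartheta$ as in the statement has the form $\vartheta(s)=\int_{(0,\infty]}\min(s,t)\,\omega(dt)$. Here $\omega$ is the positive measure $-d\vartheta'$, plus an atom of mass $\lim_{s\to\infty}\vartheta'(s)$ at infinity. Integrate the two inequalities against $\omega$. ∎

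### Proof of Corollary 4

Let $(C_x)$ and $(C'_y)$ be allocations from Theorem 1 for the two processes $\Pi$ and $\Pi'$. As in [AKT, T21], consider the overlap measure
$$Q=\sum_{x\in\Pi,\ y\in\Pi'}\mathcal L(C_x\cap C'_y)\,\delta_{(x,y)}.$$
Its marginals are $\Pi$ and $\Pi'$. By mass transport, its tail is at most $2\,\mathbb P(D>t/2)$, and hence at most $\psi(t)=C/(t\sqrt{\log2t})$.

Run Sections 5.1 and 5.2 with no islands. The unmatched points of $\Pi$ play the role of the free points, and those of $\Pi'$ play the role of the free area. Make the following changes.

- In Step 1, move the tile boundaries off $\Pi\cup\Pi'$.
- In Step 2, put $b(v,w)=\lfloor a(v,w)\rfloor$.
- Replace Steps 3–5 by matching $b(v,w)$ unmatched points of $\Pi\cap W_v$ to as many unmatched points of $\Pi'\cap W_w$. Each tile can set aside disjoint groups for this purpose, because the row and column sums of $a$ are at most the numbers of points available.
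- In Step 6, take $W_v'=W_v$, and let $\lambda_w$ be uniform on the points of $\Pi'\cap W_w$ that remain unmatched.

The coefficients of $\pi_v$, and likewise those of $\lambda_w$, again add up to the number of points remaining. In particular they vanish if no point remains. Each $v$ has boundedly many neighbours, so (I2) holds with $\|R_k\|\le CL_k^{-2}$.

Pairs matched by stage $k$ are at distance at most $12L_k$. As in (8), the unmatched points of each process then have intensity at most $C\psi(L_{k-1})$. This gives a perfect factor matching with the stated tail.

Conversely, regard any invariant perfect matching as a measure with marginals $\Pi$ and $\Pi'$. By independence, its conditional expectation given $\Pi$ has marginals $\Pi$ and $\mathcal L$. This is a transport with the same law of typical distance, so Theorem 2 applies. ∎
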